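# Upper limits on the elliptic flow of high transverse momentum hadrons from (pre-)hadronic final state interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive upper limits on the elliptic flow $v_2$ that final state absorption can generate at a given nuclear modification factor $R_{AA}$. The fireball is elliptic, with arbitrary decreasing profile, opacity and cross section fluctuations. Its time dependence is unrestricted up to a time $T$. If the local absorption rate afterwards grows no faster than $(t-T)^{\beta-1}$, then
$$v_2\le\frac{\varepsilon}{4}\Big[\beta\ln\frac1{R_{AA}}+\frac{T^2}{2\beta a^2}\Big]+O(\varepsilon^3)$$
for a Gaussian source of width $a$ and eccentricity $\varepsilon$. Neither coefficient can be lowered, and the limit is also given to all orders in $\varepsilon$. A stronger limit holds for constant pre-hadronic cross sections. For absorption that ends at $T$ we determine the largest possible $v_2$ exactly. For values typical of mid-central Au+Au collisions at $\sqrt s=200$ GeV, a constant cross section in a Bjorken medium that is complete once the nuclei have passed gives at most one third of the observed anisotropy.

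## 1 Introduction

Hadrons of high transverse momentum $p_\perp$ are produced at the very beginning of a nucleus–nucleus collision and cross the dense matter on their way out. Their suppression $R_{AA}$ measures how opaque this matter is. Their azimuthal anisotropy $v_2$ also depends on when the attenuation takes place. The two observables together can therefore distinguish mechanisms that give the same $R_{AA}$.

Cassing, Gallmeister and Greiner [1] found in transport calculations that color neutral leading pre-hadrons, interacting without delay and with a constant cross section, account for most of the suppression at RHIC. Their $v_2$ was too small by at least a factor of 3. A calculation of this kind cannot tell whether another density profile, formation time or cross section would remove the deficit. The question also concerns later pre-hadronic models with expanding dipoles [2].

The geometrical limits proposed so far are numerical results for particular families of absorbers. Shuryak [3] found $v_2\lesssim\varepsilon/3$ for a static almond, and Drees et al. [4] reached similar conclusions for other geometries. Larger values were then obtained with a black core that appears after 2–3 fm/c [5] and with thin absorbing shells [6]. Jia and Wei [7] scanned profiles, path length laws and onset times. Current descriptions of the data invoke event-by-event fluctuations [8], coalescence [9], or a delayed onset of quenching [10], with fitted delays of about 0.2–0.6 fm/c [11].

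The closest analytic results are those of Arleo and Falmagne [12] and Mehtar-Tani et al. [13]. They assign one path length $L(\phi)$ to each direction and expand in its anisotropy. For a suppression $\exp(-{\rm const}\cdot L^\beta)$ and an ellipse, this gives the estimate $v_2\simeq(\beta\varepsilon/4)\ln(1/R_{AA})$. The estimate contains neither surface bias nor a delay, and does not say on which side of it the true value lies.

In this work we prove inequalities that hold for all decreasing profiles and all early time histories at once. The single path length estimate turns out to be the least upper bound in the absence of a delay. We find how much a delay can add to it, and how much less a constant cross section can give. We also show that a delayed black core, as introduced by Pantuev [5], is the exact optimum among absorbers of given lifetime. To our knowledge these limits are new. No simulations are involved.

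## 2 Analytic limits versus experimental data

### 2.1 Preliminaries

We consider midrapidity particles at fixed $p_\perp$ and make three assumptions.

1. The particles are produced at $t=0$ with normalized density $s(x,y)$ and move on straight lines with $c=1$. They are removed at a rate $\Gamma(x,y,t)\ge0$ that does not depend on their direction. For pre-hadrons, $\Gamma=\sigma(t)\,n(x,y,t)$.
2. The source, and the rate at each time, are non-increasing functions of $x^2/a_x^2+y^2/a_y^2$, with $a_x<a_y$. The profile of $\Gamma$ is otherwise free and may change with time.
3. The rate may depend on a random variable $\omega$ whose distribution is independent of the production point and direction. Conditions on $\Gamma$ are imposed for each $\omega$.

The variable $\omega$ describes distributions of cross sections and formation times, and a fraction of non-interacting particles. It also covers energy loss proportional to a line integral $\chi$ acting on a power law spectrum [12,14], because
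$$(1+\chi/\nu)^{-\nu}=\frac{\nu^\nu}{(\nu-1)!}\int_0^\infty d\omega\,\omega^{\nu-1}e^{-\nu\omega}\,e^{-\omega\chi}.$$
An isotropic Cronin factor, if present, is to be divided out of $R_{AA}$.

Unless stated otherwise, $s$ is Gaussian with rms widths $a_{x,y}=a\sqrt{1\mp\varepsilon}$. In the coordinates $(x/a_x,\,y/a_y)$ source and medium are round. A particle emitted at angle $\phi$ has there the speed
$$u(\phi)=\Big(\frac{\cos^2\phi}{a_x^2}+\frac{\sin^2\phi}{a_y^2}\Big)^{1/2}=\frac1a\Big(\frac{1+\varepsilon\cos2\phi}{1-\varepsilon^2}\Big)^{1/2}.\tag{1}$$
We rotate these coordinates to $\mathbf z=(z_1,z_2)$, with the motion along the unit vector $\mathbf e$ of the $z_1$ axis. The angular dependence is then contained in a single function:
$$R_{AA}(\phi)=F(u(\phi)),\qquad F(u)=\int d^2z\,s\,e^{-\chi},\qquad\chi=\int_0^\infty dt\,\Gamma(\mathbf z+ut\mathbf e,t).\tag{2}$$
Here $s=e^{-z^2/2}/2\pi$, and the average over $\omega$ is implied.

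We write $R$ for the angular mean of $R_{AA}(\phi)$, and $R_{\rm in}$, $R_{\rm out}$ for its values at $\phi=0,\pi/2$. We further define
$$\Lambda=-\ln F,\qquad D=uF'/F .$$
Expanding (1) gives
$$v_2=\frac\varepsilon4\,D(1/a)+O(\varepsilon^3).\tag{3}$$

Brackets $\langle\cdots\rangle$ denote the average over surviving particles, with weight $se^{-\chi}/F$. For any function $f(\mathbf z)$, Jensen's inequality gives the Gibbs variational bound
$$\langle\chi+f\rangle\le\ln\langle e^{\chi+f}\rangle=\Lambda+\ln\int d^2z\,s\,e^{f}.\tag{4}$$

In the derivations $\Gamma$ is smooth in $\mathbf z$, decays rapidly, vanishes at large $t$, and at each time is either zero or strictly decreasing in $|\mathbf z|$. A general rate is reached by cutting it off at large radius and time, folding it with a narrow Gaussian, and then removing these regulators. These operations preserve assumption 2 and the conditions (A)–(C) below. The inequalities between values of $F$ therefore hold for sharp edges and black absorbers as well.

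### 2.2 The time at which anisotropy is generated

We first separate the early history of the medium from the late one. Let $k(t)$ be a continuous function with
$$k(0)=0,\qquad0\le k'\le1,\qquad k(t)=t-\bar t\ \text{ at large }t.\tag{5}$$
We claim that
$$D\le u\bar t\,\langle z_1\rangle+\Big\langle\int_0^\infty dt\,\partial_t(k\Gamma)\Big\rangle.\tag{6}$$
The derivative $\partial_t$ is taken at fixed position and then evaluated on the trajectory. The first term is the surface bias of the survivors, and the second is the growth of the local rate. Times at which $k=0$ do not enter the second term.

To derive (6) we start from $D=-u\langle\int dt\,t\,\partial_1\Gamma\rangle$ and insert
$$t=\bar t+k(t)-\int_t^\infty d\tau\,[1-k'(\tau)].$$
The constant $\bar t$ contributes $-u\bar t\langle\partial_1\chi\rangle$, which equals $u\bar t\langle z_1\rangle$ after a partial integration in $z_1$.

For the term with $k$ we use $u\,\partial_1\Gamma=d\Gamma/dt-\partial_t\Gamma$ along the trajectory. Since $k\Gamma$ vanishes at both ends, a partial integration in $t$ gives the second term of (6).

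The remainder is
$$u\int_0^\infty d\tau\,[1-k'(\tau)]\,\langle\partial_1\chi_{<\tau}\rangle,$$
where $\chi_{<\tau}$ and $\chi_{>\tau}$ are the opacities collected before and after $\tau$. It therefore suffices to show that
$$\langle\partial_1\chi_{<\tau}\rangle\le0\qquad\text{for all }\tau.\tag{7}$$

We prove this at fixed $\omega$ and $z_2$, by an interval argument similar to those used for rearrangement inequalities [15]. Put $P=1-e^{-\chi_{<\tau}}$ and $w=s\,e^{-\chi_{>\tau}}$. For $0<\lambda<1$ the set $\{z_1:P>\lambda\}$ is a union of bounded open intervals $(z_-,z_+)$. Writing $P$ as the integral over $\lambda$ of the indicator functions of these sets, we get
$$\int dz_1\,s\,e^{-\chi}\,\partial_1\chi_{<\tau}=-\int dz_1\,P\,\partial_1w=-\int_0^1d\lambda\sum_{\rm intervals}\big[w(z_+)-w(z_-)\big].\tag{8}$$

Consider one interval, with midpoint $m$, and two particles that start at its ends. At time $t$ their squared distances from the center differ by
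$$(z_++ut)^2-(z_-+ut)^2=2(z_+-z_-)(m+ut).\tag{9}$$
Both particles have the same $\chi_{<\tau}$, since $P=\lambda$ at both ends. If $m>0$, the particle from $z_+$ is farther out at all times and has strictly smaller $\chi_{<\tau}$. If $m<-u\tau$, it is farther in for all $t\le\tau$ and has strictly larger $\chi_{<\tau}$. Hence
$$-u\tau\le m\le0 .$$
From $m\le0$ follows $s(z_+)\ge s(z_-)$. From $m\ge-u\tau$ and (9), the particle from $z_+$ is at least as far out for all $t>\tau$, so that $\chi_{>\tau}(z_+)\le\chi_{>\tau}(z_-)$. Thus $w(z_+)\ge w(z_-)$, and (8) is non-positive. This proves (7) and (6).

### 2.3 The upper limit on elliptic flow

Suppose now that, for some $\beta>0$ and some $k$ obeying (5),
$$\partial_t(k\Gamma)\le\beta\,\Gamma.\tag{10}$$
Then (6) gives $D\le\beta\langle\chi+u\bar tz_1/\beta\rangle$. With (4) and $\int d^2z\,s\,e^{\lambda z_1}=e^{\lambda^2/2}$ we obtain
$$D\le\beta\Lambda+\frac{u^2\bar t^{\,2}}{2\beta}.\tag{11}$$
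Surface bias thus acts in two opposite ways. It generates anisotropy during the delay, but it lowers the opacity seen by the survivors. The last term of (11) bounds the net gain.

Since $D=-u\Lambda'$, inequality (11) states that
$$C(u)=u^\beta\big[\Lambda(u)+c_\beta u^2\bar t^{\,2}\big],\qquad c_\beta=\frac1{2\beta(\beta+2)},$$
is non-decreasing. Comparing $u=1/a_x$ with $u=1/a_y$ gives our main result, valid for any eccentricity and opacity:
$$\boxed{\ \ln\frac1{R_{\rm in}}+\frac{c_\beta\bar t^{\,2}}{a_x^2}\ \ge\ \Big(\frac{a_x}{a_y}\Big)^{\beta}\Big[\ln\frac1{R_{\rm out}}+\frac{c_\beta\bar t^{\,2}}{a_y^2}\Big]\ }\tag{12}$$

The Fourier coefficient itself is bounded as follows. Define
$$F_*(u)=\exp\big(-C_*u^{-\beta}+c_\beta u^2\bar t^{\,2}\big),$$
with the constant $C_*$ chosen such that $F_*$ has the angular mean $R$. Because $C(u)$ is monotonic, $F\ge F_*$ below some value $u(\phi_0)$ and $F\le F_*$ above it. As $u$ increases with $\cos2\phi$,
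$$\int d\phi\,(F-F_*)(\cos2\phi-\cos2\phi_0)\le0 .$$
The term with $\cos2\phi_0$ vanishes, so $v_2\le v_2[F_*]$ to all orders in $\varepsilon$. Expanding the right hand side gives
$$v_2\le\frac\varepsilon4\Big[\beta\ln\frac1R+\frac{\bar t^{\,2}}{2\beta a^2}\Big]+O(\varepsilon^3).\tag{13}$$

The Gaussian form of the source is not essential. For any smooth source obeying assumption 2, $z_1$ in (6) is replaced by $\xi=-\partial_1\ln s$. The last term of (11) then becomes $\beta\ln\int d^2z\,s\,e^{u\bar t\xi/\beta}$. For $\bar t=0$ the limit is therefore independent of the source profile.

### 2.4 Constant and growing cross sections

We now specify the rate for $t>T$ and leave it arbitrary before.

**(A) Constant cross section.** Let $t\,\Gamma$ be non-increasing in time at each point for $t>T$. This describes a constant cross section, the default choice of Ref. [1], in a medium that is fully formed at $T$ and is diluted at least as $1/t$.

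For any $0<\beta\le1$, put $T_1=Te^{1/\beta-1}$ and choose
$$k=\begin{cases}0,&t\le T,\\ \beta\,t\ln(t/T),&T\le t\le T_1,\\ t-\beta T_1,&t\ge T_1.\end{cases}$$
This function obeys (5), and $k'-k/t\le\beta$. Therefore
$$\partial_t(k\Gamma)=(k'-k/t)\,\Gamma+(k/t)\,\partial_t(t\Gamma)\le\beta\Gamma .$$
Inequalities (11)–(13) thus hold for **every** $0<\beta\le1$, with
$$\bar t=\beta\,T\,e^{1/\beta-1}.\tag{14}$$

In terms of $T_1$, (11) reads $D\le(\Lambda+u^2T_1^2/2)/[1+\ln(T_1/T)]$. If $D\ge u^2T^2$ we may choose $u^2T_1^2=D$, which gives
$$D\Big[1+\ln\frac{D}{u^2T^2}\Big]\le2\Lambda.\tag{15}$$
At fixed suppression, the largest possible $v_2$ hence vanishes like $\varepsilon\ln(1/R)/[4\ln(a/T)]$ for $T\to0$.

This leading behavior is attained. Take $\Gamma=g/t$ for $t>T$ inside a disc $|\mathbf z|<L$, with $L=\ln(1/uT)$. For $T\to0$ one has $D\simeq g$ and $\Lambda\simeq g\ln(1/uT)$.

**(B) Growing cross section.** Let $(t-T)^{1-\beta}\Gamma$ be non-increasing in time at each point for $t>T$. Then $k=\max(t-T,0)$ satisfies (10), and (11)–(13) hold with $\bar t=T$.

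In a Bjorken medium, $\beta=1$ covers the linearly growing cross section tested in Ref. [1], as well as radiative energy loss. The value $\beta=2$ covers the cubic path length law [7].

Neither coefficient in (13) can be lowered in this class. Take $\Gamma=g\,(t-T)^{\beta-1}$ for $t>T$ inside a disc $|\mathbf z|<L$. Apart from a fraction of particles that is exponentially small in $L^2$,
$$\chi=\frac g\beta\Big(\frac\ell u\Big)^\beta,\qquad\ell=\sqrt{L^2-z_2^2}-z_1-uT .$$
For $T=0$ and $L\to\infty$ at fixed $gL^\beta$, the opacity becomes ${\rm const}\cdot u^{-\beta}$. Equality then holds in (12) for every $\varepsilon$ and $R$.

For small $T>0$, let $L$ be of order $1/uT$ at fixed $\Lambda$. Then $D=\beta\langle\chi(1+uT/\ell)\rangle$. To leading order, $\Lambda-\langle\chi\rangle$ is half the variance of $\chi$, namely $(\beta\Lambda/L)^2/2$. Hence
$$D=\beta\Lambda+\frac{\beta\Lambda\,uT}{L}-\frac{\beta^3\Lambda^2}{2L^2}+o(T^2).$$
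The choice $L=\beta^2\Lambda/uT$ reproduces (11) up to $o(T^2)$.

In class (B) one can also limit how much of the suppression arises early. Let $R_T$ be the fraction of particles that survive until $T$, and $F_T(u)$ its analogue of (2). Since $k=0$ before $T$, (6) gives
$$D\le uT\langle z_1\rangle+\beta\langle\chi_{>T}\rangle .$$
By Jensen's inequality, $\langle\chi_{>T}\rangle\le\ln(F_T/F)$. Using (4) with $f=\lambda z_1$ and $\chi\ge0$, and optimizing in $\lambda$, gives $\langle z_1\rangle\le\sqrt{2\Lambda}$. To leading order in $\varepsilon$ it follows that
$$R_T\ge R\,\exp\Big\{\frac1\beta\Big[\frac{4v_2}\varepsilon-\frac Ta\sqrt{2\ln(1/R)}\Big]\Big\}.\tag{16}$$

### 2.5 Absorption confined to early times

**(C) Finite lifetime.** Let $\Gamma=0$ for $t>T$. No condition is placed on the time dependence before $T$, so the medium may expand in any way compatible with assumption 2. In this class the optimum can be found exactly.

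A black disc of radius $\rho$ that acts only at time $T$ removes the particles produced in $B=\{|\mathbf z+d\,\mathbf e|<\rho\}$, where $d=uT$. The surviving fraction is the Marcum function
$$Q(d,\rho)=\int_\rho^\infty dr\,r\,I_0(dr)\,e^{-(r^2+d^2)/2}.$$
Shifting the disc shows that
$$M\equiv-\int_Bd^2z\,s\,z_1=\partial_dQ=\rho\,I_1(d\rho)\,e^{-(\rho^2+d^2)/2}.$$
At fixed $d$ we regard $M$ as a function $M_d(Q)$. Its slope is
$$\frac{dM_d}{dQ}=\rho\,\frac{I_1(d\rho)}{I_0(d\rho)}-d .$$
The slope increases with $\rho$, while $Q$ decreases, so $M_d$ is concave.

For a general absorber of class (C), (6) with $k=\max(t-T,0)$ gives
$$F'\le T\int d^2z\,s\,z_1e^{-\chi}=-T\int_0^1d\lambda\int_{U_\lambda}d^2z\,s\,z_1,\qquad U_\lambda=\{1-e^{-\chi}>\lambda\}.\tag{17}$$
Let $1-Q_\lambda$ be the source weight of $U_\lambda$, and let $B$ be the disc centered at $-d\,\mathbf e$ with the same weight. For points $\mathbf p\in U_\lambda\setminus B$ and $\mathbf q\in B\setminus U_\lambda$,
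$$|\mathbf p+ut\mathbf e|^2-|\mathbf q+ut\mathbf e|^2=|\mathbf p+d\mathbf e|^2-|\mathbf q+d\mathbf e|^2-2(d-ut)(p_1-q_1).$$
If $p_1\le q_1$, this is non-negative for all $t\le T$. Then $\chi(\mathbf p)\le\chi(\mathbf q)$, which contradicts the choice of the two points.

Hence all of $U_\lambda\setminus B$ lies at larger $z_1$ than all of $B\setminus U_\lambda$. The two sets have equal weight, so
$$-\int_{U_\lambda}d^2z\,s\,z_1\le M_d(Q_\lambda).$$
The mean of $Q_\lambda$ over $\lambda$ and $\omega$ is $F$. Concavity of $M_d$ then turns (17) into
$$F'\le T\,M_{uT}(F).\tag{18}$$

Now define $\rho(u)$ by $F(u)=Q(uT,\rho(u))$. Since $\partial_\rho Q<0$, (18) says that $\rho(u)$ is non-decreasing. Therefore
$$\boxed{\ R_{\rm out}=Q(T/a_y,\rho)\quad\Longrightarrow\quad R_{\rm in}\le Q(T/a_x,\rho)\ }\tag{19}$$
The crossing argument of Section 2.3 applies again, with $F_*(u)=Q(uT,\rho_*)$. Thus, for every $\varepsilon$, $T$ and $R$, the largest $v_2$ in class (C) is that of a black ellipse that acts at the last moment.

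An elementary consequence is useful for small $T$. Put $\zeta=\rho^2/2$, $p_1=M/d$ and $p_0=I_0(d\rho)\,e^{-\zeta-d^2/2}$. Then
$$\partial_\zeta Q=-p_0,\qquad\partial_\zeta p_1=p_0-p_1 .$$
Moreover $Q\ge p_0$, because $e^\zeta p_0$ increases with $\zeta$. Consequently
$$\partial_\zeta\Big(\frac{p_1}Q+\ln Q\Big)=-\frac{p_1}Q\Big(1-\frac{p_0}Q\Big)\le0 .$$
The bracket on the left vanishes at $\zeta=0$, so $M\le d\,Q\ln(1/Q)$. With (18) this gives $D\le u^2T^2\Lambda$, and hence
$$\frac{\ln R_{\rm out}}{\ln R_{\rm in}}\le\exp\Big[\frac{T^2}2\Big(\frac1{a_x^2}-\frac1{a_y^2}\Big)\Big],\qquad v_2\le\frac\varepsilon4\,\frac{T^2}{a^2}\ln\frac1R+O(\varepsilon^3).\tag{20}$$

### 2.6 Dependence on source shape and transverse expansion

Two of the assumptions can be relaxed by changing $f$ in (4).

**Different eccentricities.** Let the medium have eccentricity $\varepsilon$ and the Gaussian source $\varepsilon(1+\delta)$. To first order in $\varepsilon$, $\ln s$ changes by
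$$-\tfrac12\varepsilon\delta\,\big[(z_1^2-z_2^2)\cos2\phi-2z_1z_2\sin2\phi\big].$$
The last term averages to zero, so $4v_2/\varepsilon=D-\delta\langle z_1^2-z_2^2\rangle$. Assume (10) and $2|\delta|<\beta$. Then (6) and (4), with $\beta f=u\bar tz_1-\delta(z_1^2-z_2^2)$, give
$$\frac{4v_2}\varepsilon\le\beta\ln\frac1R-\frac\beta2\ln\Big(1-\frac{4\delta^2}{\beta^2}\Big)+\frac{\bar t^{\,2}}{2a^2(\beta+2\delta)}.\tag{21}$$
Without a delay, the mismatch enters only at order $\delta^2$.

**Transverse expansion.** An outward flow of the scatterers with velocity $H(t)\,\mathbf r$, $H\ge0$, adds $-2H\Gamma-H\,\mathbf r\cdot\nabla\Gamma$ to $\partial_t\Gamma$. Since $\mathbf r\cdot\nabla\Gamma\le0$, condition (10) is replaced by
$$\partial_t(k\Gamma)\le\beta\Gamma-\kappa\,\mathbf r\cdot\nabla\Gamma,\qquad\kappa=\sup_t\,kH .$$
Along a trajectory $\mathbf r\cdot\nabla=\mathbf z\cdot\nabla_z+ut\,\partial_1$. A partial integration then gives $-\langle\int dt\,\mathbf r\cdot\nabla\Gamma\rangle=\langle z^2-2\rangle+D$. For $2\kappa<\beta$, (6) and (4) with $\beta f=u\bar tz_1+\kappa(z^2-2)$ yield
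$$(1-\kappa)D\le\beta\Lambda-2\kappa-\beta\ln\Big(1-\frac{2\kappa}\beta\Big)+\frac{u^2\bar t^{\,2}}{2(\beta-2\kappa)}.\tag{22}$$
The limit is stable against weak expansion, but it is lost as $\kappa\to\beta/2$.

### 2.7 Au+Au collisions

We illustrate the limits for 30–40% central Au+Au collisions at $\sqrt s=200$ GeV. We take $\varepsilon=0.36$ [16] and $a=1.7$ fm. The latter follows from the participant area of Ref. [17], with the width reduced by 10–15% for the binary collision profile [7].

For neutral pions at $p_\perp=6$–$9$ GeV/c we use $R=0.43$ and $v_2=0.10$. These are round values typical of the PHENIX data [16,18], not the result of a fit. As in Ref. [16] we neglect higher harmonics and set $R_{\rm in,out}=R(1\pm2v_2)$, which gives 0.516 and 0.344.

The table lists the resulting limits for the nuclear passage time, $T=0.12$ fm/c, and for the default formation time of Ref. [1], $T=0.8$ fm/c.

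| Rate after $T$ | Limit on $v_2$, $T=0.12$ fm/c | Limit on $v_2$, $T=0.8$ fm/c | $v_2=0.10$ requires |
|---|---|---|---|
| (A) constant cross section | 0.032 | 0.074 | $T>1.2$ fm/c |
| (B) $\beta=1$ | 0.080 | 0.091 | $T>1.0$ fm/c |
| (C) zero | 0.001 | 0.020 | $T>2.2$ fm/c |

Row (A) follows from (12) and (14) with $\beta=1/3$, $2/3$ and $3/4$ in the three columns. Row (B) follows from (12). The first two entries of row (C) follow from (20). The last follows from (19): at $T=2.2$ fm/c, $R_{\rm out}=0.344$ fixes $\rho^2/2\simeq1.784$, which allows only $R_{\rm in}\le0.514$. This value of $T$ is close to the latent time of 2.3 fm/c fitted in Ref. [5].

A constant cross section in a medium that is complete after the passage time thus falls short by at least a factor of 3, whatever its size or distribution and whatever the density profile. This is the size of the deficit reported in Ref. [1]. The transport calculation there also contains hadrons formed later and transverse motion, so it is not itself an instance of this entry.

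The shortfall persists for a moderate mismatch of the eccentricities. For $\delta=0.15$, (21) with $\beta=1/2$ and (14) still gives $v_2\lesssim0.05$ at $T=0.12$ fm/c. Row (B) is much closer to the data and would give essentially no constraint on $T$ for a measured $v_2$ of 0.08.

Finally, suppose that the later attenuation grows as fast as $\beta=2$. Inequality (16) then gives $R_T\gtrsim0.7$ at $T=0.12$ fm/c. Even in this case, interactions during the passage of the nuclei can remove only about 30% of the particles, compared with 57% removed in total.

## 3 Summary

We have derived upper limits on the high $p_\perp$ elliptic flow at given $R_{AA}$. They hold for all decreasing elliptic absorption profiles, all opacities, fluctuating cross sections and an arbitrary early history.

The central result is (12), with its small eccentricity form (13). It shows that the single path length estimate of Refs. [12,13] is the least upper bound in the absence of a delay. A delay $T$ can raise $v_2$ by at most $\varepsilon T^2/(8\beta a^2)$ at leading order in $\varepsilon$, and this coefficient is optimal. For constant cross sections the stronger limit (15) applies. For absorbers of finite lifetime the exact optimum is (19).

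Within this geometry, the lack of elliptic flow from promptly interacting pre-hadrons, first seen numerically in Ref. [1], cannot be cured by adjusting a constant cross section or the density profile. For typical RHIC values, the product of time and local absorption rate must still be growing somewhere in the fireball after about 1.2 fm/c. Growing cross sections, late formation of scatterers, or outward flow can provide such growth.

The limits do not cover lumpy or non-elliptic fireballs, an eccentricity that changes with time, rates that depend on the direction of motion relative to the flow, or coalescence. They therefore do not exclude hydrodynamic calculations that rely on these effects [8,9]. A quantitative exclusion of a specific model would also require the experimental and geometrical uncertainties, which we have not propagated.
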